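\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\PERM}{\mathrm{PERM}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cT}{\mathcal{T}}

\begin{document}

\title[Sharp concentration and Gaussian fluctuations]{Sharp concentration and Gaussian fluctuations for a generalization of the Mallows and $k$-card-minimum models}
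\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Jasi\'nska and R\'ath attached a random permutation $\sigma_n$ to each smooth decreasing function $g$, generalizing the Mallows and $k$-card-minimum models, and proved that its distribution function $F_{\sigma_n}$ converges in probability to a deterministic limit $F_g$. We prove that
\[
\PP\big(\|F_{\sigma_n}-F_g\|_\infty>\varepsilon\big)\leqslant C\exp\big(-(\tfrac32+\sqrt2\,)\,n\varepsilon^2\big)
\]
with an absolute constant $C$, for every $n$ and every $g$, smooth or not, and that $\frac32+\sqrt2$ is best possible. For continuous $g$ we show that $\sqrt n\,(F_{\sigma_n}-F_g)$ converges on the closed unit square to an explicit Gaussian field, and that every pattern density satisfies a central limit theorem with positive variance. Finally, when $g$ depends on $n$ and the permutation forms a band, we obtain the logistic profile and a universal fluctuation field for all band widths $b_n$ with $1\ll b_n\ll n$.
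\end{abstract}

\maketitle

\section{Introduction}

Many random permutations are generated by removing cards one at a time from an ordered deck, the ranks of the removed cards being independent. Truncated geometric ranks give the Mallows model \cite{Mallows}. If each rank is the least of $k$ uniform choices, one gets the $k$-card-minimum model ($k$CM) of Travers \cite{Travers}. Jasi\'nska and R\'ath \cite{JR} embedded both in a family indexed by a strictly decreasing $C^1$ function $g$. Their main theorem says that, for fixed $g$, these permutations converge in probability to a deterministic permuton in the sense of \cite{HKMRS}. The Mallows case is due to Starr \cite{Starr}.

We give this law of large numbers a sharp non-asymptotic form. Theorem \ref{thm_dkw} bounds the uniform distance to the limit by a Gaussian tail whose constants do not depend on $g$, and its exponent is optimal. No smoothness of $g$ is needed. This is the analogue for the model of the Dvoretzky--Kiefer--Wolfowitz inequality \cite{DKW}. The estimate available so far, \cite[Proposition 3.6]{JR}, concerns a single point away from the edge of the square and has a polynomial tail. Its constants depend on $g$, doubly exponentially in $k$ for the $k$CM.

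We then identify the fluctuations. A functional central limit theorem and a central limit theorem for pattern densities were announced as future work in \cite[Remark 2.15]{JR}, and we know of no published proof. Theorems \ref{thm_clt} and \ref{thm_pattern} prove both for every continuous $g$, with an explicit covariance for the field and with positive variance for every pattern. Among strictly decreasing $g$, continuity is also necessary for the field to have a Gaussian limit. The same method applies to the band structure conjectured in \cite[Section 6]{Travers}. In \cite[Theorem 2.14]{JR} the logistic profile of the band is obtained by sending first $n$ and then the model parameter to infinity. Theorem \ref{thm_band} obtains it for the permutations themselves, in the whole range where it can hold ($1\ll k\ll n$ for the $k$CM), together with the fluctuations around it.

The closest earlier result on fluctuations is the local central limit theorem of Bufetov and Chen \cite{BC} for the Mallows distribution function at one point, or at finitely many points of a line parallel to an axis. Asymptotic normality of pattern counts was proved for uniform permutations in \cite{JNZ}, for inversions of the $k$CM in \cite{Travers}, and for Mallows permutations with $q$ fixed or $n^{3/2}(1-q)\to0$ in \cite{Dubach}. Gaussian fluctuations for a different class of Gibbs permutations, with one weight factor per point, are proved in \cite{DLP}. See \cite[Section 4.4]{BFW} for a survey.

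\section{Statements of main results}

The next definition is \cite[Definition 2.1]{JR} without smoothness and strict monotonicity.

\begin{definition}[$g$-random permutation]\label{def_model}
Call $g:[0,1]\to[0,1]$ \emph{admissible} if it is non-increasing and right-continuous, $g(0)=1$, $g(1)=0$ and $g>0$ on $[0,1)$. Let $\Gamma_1,\dots,\Gamma_n$ be independent integer-valued random variables with
\[
\PP(\Gamma_i>l)=g\Big(\frac{i-1+l}{n}\Big)\Big/g\Big(\frac{i-1}{n}\Big),\qquad l=0,\dots,n-i+1 .
\]
We write $\sigma_n\sim\PERM(g,n)$ if, for each $i\in[n]$, the value $\sigma_n(i)$ is the $\Gamma_i$-th smallest element of $[n]\setminus\{\sigma_n(1),\dots,\sigma_n(i-1)\}$.
\end{definition}

The $k$CM is the case $g(x)=(1-x)^k$. The Mallows model with $q=e^{-\beta/n}$ is the case $g(x)=(e^{\beta(1-x)}-1)/(e^\beta-1)$.

A \emph{permuton} is a probability measure on $[0,1]^2$ with uniform marginals. The \emph{cell} $(i,j)$ is the square $[\frac{i-1}n,\frac in]\times[\frac{j-1}n,\frac jn]$. For $\sigma\in S_n$, let $\mu_\sigma$ be the uniform distribution on the union of the cells $(i,\sigma(i))$, let $F_\sigma$ be its c.d.f., and put $V_\sigma(x,y)=x+y-F_\sigma(x,y)$.

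\begin{definition}[Limiting permuton]\label{def_limit}
For admissible $g$ and $x,y\in[0,1]$ let
\[
u(x)=\int_0^x\frac{\mathrm dz}{g(z)}\in[0,\infty],\qquad V_g(x,y)=u^{-1}\big(\min\{u(x)+u(y),u(1)\}\big),
\]
and $F_g(x,y)=x+y-V_g(x,y)$. Let $\mu_g$ be the law of $(X,Y)$, where $X$ is uniform on $[0,1]$ and
\begin{equation}\label{eq_cond}
\PP(Y>y\mid X=x)=\frac{g(V_g(x,y))}{g(x)}.
\end{equation}
\end{definition}

The right-hand side of \eqref{eq_cond} is the right derivative of the continuous function $V_g(\cdot,y)$. Hence $\PP(X\leqslant x,Y>y)=V_g(x,y)-y$, so $\mu_g$ is a permuton with c.d.f.\ $F_g$. Up to a half-turn of the square it is an Archimedean copula \cite[Chapter 4]{Nelsen}. If $g$ is strictly decreasing and $C^1$, then $u(1)=\infty$, and \cite[Theorem 2.8]{JR} states that $F_{\sigma_n}(x,y)\to F_g(x,y)$ in probability. Our main result is the following.

\begin{theorem}[Sharp concentration in permuton space]\label{thm_dkw}
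Let $\kappa=\frac32+\sqrt2$.
\begin{enumerate}[(i)]
\item There is an absolute constant $C$ such that for every admissible $g$, every $n\geqslant1$ and every $\varepsilon>0$, the permutation $\sigma_n\sim\PERM(g,n)$ satisfies
\begin{equation}\label{eq_dkw}
\PP\big(\|F_{\sigma_n}-F_g\|_\infty>\varepsilon\big)\leqslant Ce^{-\kappa n\varepsilon^2}.
\end{equation}
\item For every $\kappa'>\kappa$ there is a strictly decreasing admissible $g\in C^\infty[0,1]$ for which no bound $C'e^{-\kappa'n\varepsilon^2}$ holds for all $n$ and $\varepsilon$, whatever the constant $C'$.
\end{enumerate}
\end{theorem}

We do not optimize $C$. Note that the critical exponent is attained, with no polynomial prefactor. This is not so for empirical distribution functions of i.i.d.\ points in the plane, where every exponent below $2$ works but $2$ does not, see \cite{Kiefer}. Integrating \eqref{eq_dkw} and applying the Borel--Cantelli lemma, we get a law of large numbers in which $g$ may depend arbitrarily on $n$.

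\begin{corollary}[Uniform law of large numbers]
If $g_n$ are admissible and $\sigma_n\sim\PERM(g_n,n)$, then $\EE\|F_{\sigma_n}-F_{g_n}\|_\infty\leqslant C/\sqrt n$, and $\|F_{\sigma_n}-F_{g_n}\|_\infty\to0$ almost surely under any coupling.
\end{corollary}

\begin{definition}[Limiting field]\label{def_field}
Let $w(x)=\int_0^xg(z)^{-2}\,\mathrm dz$. On the set $\{V_g<1\}$ put
\begin{equation}\label{eq_K}
K_g(x,y)=w(V_g(x,y))-w(x)-w(y)=\int_0^x\frac1{g(z)}\Big(\frac1{g(V_g(z,y))}-\frac1{g(z)}\Big)\mathrm dz .
\end{equation}
Let $G_g$ be the centered Gaussian field that vanishes on $\{V_g=1\}$ and elsewhere has covariance
\begin{equation}\label{eq_cov}
\EE\big(G_g(x,y)G_g(x',y')\big)=g(V_g(x,y))\,g(V_g(x',y'))\,K_g(x\wedge x',y\wedge y').
\end{equation}
\end{definition}

\begin{theorem}[Functional central limit theorem]\label{thm_clt}
Let $g$ be admissible, let $\sigma_n\sim\PERM(g,n)$ and put $Z_n=\sqrt n\,(F_{\sigma_n}-F_g)$.
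\begin{enumerate}[(i)]
\item If $g$ is continuous, then $G_g$ has a continuous version and $Z_n\Rightarrow G_g$ in $C([0,1]^2)$.
\item If $g$ is strictly decreasing and not continuous, then for some $x\in(0,1)$ the sequence $Z_n(x,x)$ has a non-Gaussian limit law.
\end{enumerate}
\end{theorem}

\begin{remark}[Mallows and $k$CM fields]
For the $k$CM, $w(x)=\frac{(1-x)^{1-2k}-1}{2k-1}$. For the Mallows model put $r=1/g-1$ and $c=1/(e^\beta-1)$. From $g'=-\beta(g+c)$ we get $r=\beta u+\beta cw$ and $1+e^{-\beta}r=e^{\beta cu}$, whence $K_g(x,y)=\frac{1-e^{-\beta}}\beta\, r(x)r(y)$. Thus, with $\mathcal B$ a standard Brownian sheet, the Mallows field on $[0,1)^2$ is
\[
G_g(x,y)=\sqrt{\frac{1-e^{-\beta}}\beta}\;g(V_g(x,y))\;\mathcal B\big(r(x),r(y)\big).
\]
Its one-point variance agrees with \cite[Theorem 1.1]{BC}.
\end{remark}

For $\tau\in S_k$ and $\sigma\in S_n$, let $t(\tau,\sigma)$ be the proportion of $k$-subsets of $[n]$ on which $\sigma$ induces the pattern $\tau$. Let $t(\tau,\mu)$ be the probability that $k$ independent points with law $\mu$ form the pattern $\tau$.

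\begin{theorem}[Central limit theorem for pattern densities]\label{thm_pattern}
Let $g$ be admissible and continuous, and let $\sigma_n\sim\PERM(g,n)$. The random variables
\[
\sqrt n\,\big(t(\tau,\sigma_n)-t(\tau,\mu_g)\big),\qquad\tau\in S_k,\quad k\geqslant2,
\]
converge jointly in law to centered Gaussian variables, each of which has strictly positive variance.
\end{theorem}

Our last result uses a sequential form of \cite[Assumption 2.12]{JR}.

\begin{assumption}[Band regime]\label{ass_band}
The functions $g_n$ are admissible and $C^1$ on $[0,1)$. There are numbers $\gamma_n\to\infty$ with $\gamma_n=o(n)$ such that $\psi_n:=-g_n'/(\gamma_ng_n)$ converges, locally uniformly on $[0,1)$, to a strictly positive function $\psi$.
\end{assumption}

This covers the $k$CM with $1\ll k\ll n$, where $\gamma_n=k$ and $\psi(s)=1/(1-s)$. It also covers the Mallows model with $1\ll\beta\ll n$, where $\gamma_n=\beta$ and $\psi\equiv1$.

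\begin{theorem}[Band structure in the whole range]\label{thm_band}
Let Assumption \ref{ass_band} hold and let $\sigma_n\sim\PERM(g_n,n)$.
\begin{enumerate}[(i)]
\item The empirical distribution of the points $\big(\frac in,\gamma_n\frac{i-\sigma_n(i)}{2n}\big)$, $i\in[n]$, converges weakly in probability to the law of $(U,L/\psi(U))$. Here $U$ is uniform on $[0,1]$, and $L$ is independent of $U$ with the logistic density $2/(e^z+e^{-z})^2$.
\item Fix $s\in(0,1)$ and let $b_n=n/(\gamma_n\psi(s))$. Then, in the topology of locally uniform convergence in $(x,y)\in\RR^2$,
\[
\frac n{\sqrt{b_n}}\,(F_{\sigma_n}-F_{g_n})\Big(s+\frac{b_nx}n,\,s+\frac{b_ny}n\Big)\Longrightarrow\frac{\mathcal B(e^x,e^y)}{e^x+e^y},
\]
where $\mathcal B$ is a standard Brownian sheet.
\end{enumerate}
\end{theorem}

The condition $\gamma_n=o(n)$ is necessary for (i), because the second coordinates lie on a lattice of mesh $\gamma_n/(2n)$. For Mallows product measures on $\mathbb Z$, logistic displacements were found in \cite[Proposition 6.1]{BCprod}.

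\section{Concentration in permuton space}\label{sec_conc}

Here we prove Theorem \ref{thm_dkw}(i). We use the monotonicity of $g$ to dominate the deviations of $\sigma_n$ by those of a sample of independent points. We then show that the rectangles in which this sample is most likely to deviate lie close to one another. In this section $C$ denotes absolute constants that may change from line to line.

Fix $g$ and $n$, and write $g_r=g(r/n)$ for real $r\in[0,n]$. Put
\[
N_{i,j}=nV_{\sigma_n}\big(\tfrac in,\tfrac jn\big),\qquad v_{i,j}=nV_g\big(\tfrac in,\tfrac jn\big),\qquad D_{i,j}=N_{i,j}-v_{i,j}.
\]
Let $\xi_1,\xi_2,\dots$ be i.i.d.\ uniform on $(0,1)$, and realize the ranks so that $\Gamma_i>l$ if and only if $\xi_i\leqslant g_{i-1+l}/g_{i-1}$. Exactly $N_{i-1,j}-(i-1)$ elements of $[j]$ are unused before step $i$, and $N_{i,j}-N_{i-1,j}=\one[\sigma_n(i)>j]$. Therefore
\begin{equation}\label{eq_rec}
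N_{0,j}=j,\qquad N_{i,j}=N_{i-1,j}+\one\big[\xi_i\leqslant g_{N_{i-1,j}}/g_{i-1}\big].
\end{equation}
This is the Markov chain of \cite[Lemma 3.2]{JR}; see \cite[Lemma 3.16]{GP} for the Mallows case.

By \cite[Proposition 5.2]{JR}, $\sigma_n^{-1}$ has the same law as $\sigma_n$ if $g$ is strictly decreasing and $C^1$. This extends to all admissible $g$, since the law of $\sigma_n$ depends continuously on $(g_0,\dots,g_n)$, and this vector is a limit of vectors that come from such functions. Consequently
\begin{equation}\label{eq_sym}
(N_{i,j})_{i,j}\quad\text{and}\quad(N_{j,i})_{i,j}\quad\text{have the same law.}
\end{equation}

Let $p_{t,j}=v_{t,j}-v_{t-1,j}$. This is the average of \eqref{eq_cond} over $x\in[\frac{t-1}n,\frac tn]$ at $y=\frac jn$. So $1=p_{t,0}\geqslant\dots\geqslant p_{t,n}=0$ and
\begin{equation}\label{eq_pbounds}
p_{t,j}\geqslant g_{v_{t,j}}/g_{t-1}\quad(1\leqslant t\leqslant n),\qquad p_{t,j}\leqslant g_{v_{t-1,j}}/g_t\quad(1\leqslant t<n).
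\end{equation}

\begin{definition}[Comparison samples]\label{def_sample}
For $t\in[n]$ let $Y_t^+=\min\{j:p_{t,j}<\xi_t\}$ and $Y_t^-=\min\{j:p_{t,j}<\xi_{t+1}\}$. For $0\leqslant h\leqslant i\leqslant n$ let
\[
S^\pm(h,i,j)=\sum_{t=h+1}^i\big(\one[Y_t^\pm>j]-p_{t,j}\big).
\]
\end{definition}

For each sign the points $(t,Y_t^\pm)$ are independent, and $\PP(Y_t^\pm=j)$ is $n$ times the $\mu_g$-mass of the cell $(t,j)$. In particular each row and each column of $[n]^2$ contains one point on average. The variable $S^\pm(h,i,j)$ is the centered number of points in the rectangle $(h,i]\times(j,n]$.

\begin{lemma}[Comparison]\label{lem_comp}
For $0\leqslant h_0\leqslant i\leqslant n$, $0\leqslant j\leqslant n$ and either sign,
\[
\pm D_{i,j}\leqslant|D_{h_0,j}|+2+\max_{h_0\leqslant h\leqslant i}\big(\pm S^\pm(h,i,j)\big).
\]
\end{lemma}

\begin{proof}
Suppose that a real sequence satisfies $d_t-d_{t-1}\leqslant1$ for all $t$, and $d_t-d_{t-1}\leqslant s_t$ whenever $d_{t-1}\geqslant c$. Then
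\begin{equation}\label{eq_last}
d_i\leqslant\max\{d_{h_0},c+1\}+\max_{h_0\leqslant h\leqslant i}\sum_{t=h+1}^is_t .
\end{equation}
Indeed, take the least $h\geqslant h_0$ such that $d_t\geqslant c$ for all $h\leqslant t<i$. Then $d_i\leqslant d_h+\sum_{t=h+1}^is_t$, and either $h=h_0$ or $d_h\leqslant d_{h-1}+1<c+1$.

First let $d_t=D_{t,j}$ and $c=1$. If $d_{t-1}\geqslant1$, then $N_{t-1,j}\geqslant v_{t,j}$, so $g_{N_{t-1,j}}/g_{t-1}\leqslant p_{t,j}$ by \eqref{eq_pbounds}. By \eqref{eq_rec} we may take $s_t=\one[\xi_t\leqslant p_{t,j}]-p_{t,j}$, and \eqref{eq_last} gives the claim for the sign $+$.

For the sign $-$ we may assume $i<n$, since $D_{n,j}=0$. Let $d_t=v_{t,j}-N_{t+1,j}$ for $t<n$, and $c=0$. If $d_{t-1}\geqslant0$, then $g_{N_{t,j}}/g_t\geqslant p_{t,j}$ by \eqref{eq_pbounds}. So we may take $s_t=p_{t,j}-\one[\xi_{t+1}\leqslant p_{t,j}]$. The claim follows from \eqref{eq_last} and $d_t\leqslant-D_{t,j}\leqslant d_t+1$.
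\end{proof}

The next lemma is a standard empirical process estimate.

\begin{lemma}[Maximal inequality]\label{lem_max}
Let $P_1,\dots,P_n$ be independent random points of $[n]^2$, let $B\subseteq[n]^2$, and let $m$ be the expected number of points in $B$. Let $\Delta$ be the maximum, over axis-parallel rectangles $R$, of the absolute value of the centered number of points in $R\cap B$. Then $\EE\Delta\leqslant C\sqrt m$, and $\EE e^{\theta\Delta}\leqslant Ce^{C\theta^2m}$ for $0\leqslant\theta\leqslant12$.
\end{lemma}

\begin{proof}
Let $\Delta'=\max_R|\sum_t\epsilon_t\one[P_t\in R\cap B]|$, where the $\epsilon_t$ are independent uniform signs. By symmetrization, $\EE\Phi(\Delta)\leqslant\EE\Phi(2\Delta')$ for convex increasing $\Phi$. Condition on the points, and let $M$ be the number of them in $B$. Rectangles form a Vapnik--Chervonenkis class, so the conditional mean of $\Delta'$ is at most $C\sqrt M$ by Dudley's entropy bound \cite[Corollary 2.2.8 and Theorem 2.6.4]{vdVW}. This gives the first claim. Only $M$ signs affect $\Delta'$, each by at most $2$. By the bounded differences inequality, the conditional mean of $e^{2\theta\Delta'}$ is thus at most
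\[
\exp\big(2C\theta\sqrt M+2\theta^2M\big)\leqslant\exp\big(C^2+3\theta^2M\big).
\]
Finally $\EE e^{3\theta^2M}\leqslant\exp((e^{3\theta^2}-1)m)$, because $M$ is a sum of independent indicators.
\end{proof}

Now fix a sign $\pm$ and a number $0<r\leqslant n$, and write $S=S^\pm$. Put
\[
\chi=\sqrt2-1,\qquad\lambda=\frac r{\chi^2n}\leqslant6,\qquad r_+=r,\qquad r_-=0 .
\]
Note that $\kappa=1/(2\chi^2)$. The number $\chi$ enters through the identity
\begin{equation}\label{eq_chi}
q(1-q)=\chi^2(1+q)-(q-\chi)^2 .
\end{equation}
Let $\cT$ be the set of integer triples $\zeta=(h,i,j)$ with $0\leqslant h\leqslant i\leqslant j\leqslant n$ and $n-v_{i,j}\geqslant r_\pm$.

\begin{lemma}[Localization]\label{lem_loc}
Let $\eta=\chi e^{-6}/4$. There is an integer $j_0$ such that every $\zeta=(h,i,j)\in\cT$ satisfies
\[
\log\EE e^{\pm\lambda S(\zeta)}\leqslant\frac{\lambda^2\chi^2}2\big(n-\eta\,d(\zeta)\big),\qquad\text{where}\quad d(\zeta)=h+(j-i)+|j-j_0| .
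\]
\end{lemma}

\begin{proof}
Let $f(j)=\max\{n-v_{j,j}-r_\pm,0\}$, and let $j_0$ minimize $f(j)+\eta j$ over $j\in\{0,\dots,n\}$. Fix $\zeta\in\cT$. For $0\leqslant\theta\leqslant\lambda$ put
\[
\Lambda(\theta)=\log\EE e^{\pm\theta S(\zeta)},\qquad q_t=\frac{p_{t,j}e^{\pm\theta}}{1-p_{t,j}+p_{t,j}e^{\pm\theta}}\leqslant e^6p_{t,j},\qquad Q=\sum_{t=h+1}^i(q_t-\chi)^2 .
\]
Summing over $h<t\leqslant i$, we have $\Lambda''=\sum q_t(1-q_t)$ and $\sum q_t=v_{i,j}-v_{h,j}\pm\Lambda'$. As $v_{h,j}\geqslant j$, identity \eqref{eq_chi} yields
\begin{equation}\label{eq_second}
\chi^2n-\Lambda''\geqslant\chi^2\big(h+(j-i)+n-v_{i,j}\mp\Lambda'\big)+Q .
\end{equation}

We claim that $\pm\Lambda'\leqslant r_\pm$ on $[0,\lambda]$. For the sign $-$ this holds because $\Lambda'\geqslant0$. For the sign $+$, \eqref{eq_second} shows that $\Lambda''\leqslant\chi^2n$ as long as $\Lambda'\leqslant r$. Since $\Lambda'(0)=0$, the function $\Lambda'$ cannot reach $r$ before $\theta=\lambda$. This proves the claim. Moreover $n-v_{i,j}-r_\pm\geqslant f(j)$, because $\zeta\in\cT$ and $v_{i,j}\leqslant v_{j,j}$. Hence
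\begin{equation}\label{eq_second2}
\chi^2n-\Lambda''\geqslant\chi^2\big(h+(j-i)+f(j)\big)+Q\qquad\text{on }[0,\lambda].
\end{equation}
As $\Lambda(0)=\Lambda'(0)=0$, it remains to bound the right-hand side from below by $\chi^2\eta\,d(\zeta)$.

If $j\leqslant j_0$, then $f(j)\geqslant\eta(j_0-j)$ by the choice of $j_0$, and we are done. Let $j>j_0$, and let $J$ be the set of $t$ with $\max\{h,j_0\}<t\leqslant i$. Then $|J|\geqslant(j-j_0)-h-(j-i)$. Also $\sum_{t\in J}p_{t,j}\leqslant\eta(j-j_0)$, since for nonempty $J$
\[
\sum_{t\in J}p_{t,j}\leqslant v_{i,j}-v_{j_0,j_0}=(n-v_{j_0,j_0}-r_\pm)-(n-v_{i,j}-r_\pm)\leqslant f(j_0)-f(j)\leqslant\eta(j-j_0).
\]
Using $(q_t-\chi)^2\geqslant\chi^2-2\chi e^6p_{t,j}$ for $t\in J$, we obtain
\[
Q\geqslant\chi^2\Big(\frac{j-j_0}2-h-(j-i)\Big).
\]
Since $Q\geqslant Q/2$, the right-hand side of \eqref{eq_second2} is at least $\chi^2d(\zeta)/4$.
\end{proof}

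\begin{proof}[Proof of Theorem \ref{thm_dkw}(i)]
We first show that
\begin{equation}\label{eq_mgfmax}
\EE\max_{\zeta\in\cT}e^{\pm\lambda S(\zeta)}\leqslant Ce^{\lambda^2\chi^2n/2}.
\end{equation}
As is usual for sharp bounds on suprema (see e.g.\ \cite{Talagrand}), we cut the index set into pieces on which the process varies by about $1/\lambda$. Let $\ell=\lceil\lambda^{-2}\rceil$, so that $1\leqslant\lambda^2\ell\leqslant37$. For $z\in\mathbb Z^3$ let $\cT_z$ be the part of $\cT$ in the cube $(0,j_0,j_0)+\ell z+[0,\ell)^3$. If $\cT_z$ is nonempty, pick $\zeta_z\in\cT_z$. Then $d(\zeta_z)\geqslant\ell(\|z\|_\infty-1)$.

The rectangles $(h,i]\times(j,n]$ with $(h,i,j)\in\cT_z$ coincide outside a set $B$ made of at most $2\ell$ columns and $\ell$ rows. The expected number of points $(t,Y_t^\pm)$ in $B$ is at most $3\ell$. Let $\mathbb Q$ be the probability measure whose density with respect to $\PP$ is proportional to $e^{\pm\lambda S(\zeta_z)}$. Under $\mathbb Q$ the points are still independent, and the law of each has density between $e^{-\lambda}$ and $e^\lambda$ with respect to its law under $\PP$. Let $\Delta$ be the variable of Lemma \ref{lem_max} for the set $B$, with centering under $\mathbb Q$. Then
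\[
\max_{\zeta\in\cT_z}|S(\zeta)-S(\zeta_z)|\leqslant2\Delta+6\ell(e^\lambda-1),
\]
where the last term accounts for the change of centering. We have $\lambda\ell(e^\lambda-1)\leqslant C$, and Lemma \ref{lem_max} with $m\leqslant3e^6\ell$ gives $\EE_{\mathbb Q}e^{2\lambda\Delta}\leqslant C$. Therefore, by Lemma \ref{lem_loc},
\begin{align*}
\EE\max_{\zeta\in\cT_z}e^{\pm\lambda S(\zeta)}&=\EE e^{\pm\lambda S(\zeta_z)}\cdot\EE_{\mathbb Q}\max_{\zeta\in\cT_z}e^{\pm\lambda(S(\zeta)-S(\zeta_z))}\\
&\leqslant Ce^{\lambda^2\chi^2n/2}\,e^{-\chi^2\eta(\|z\|_\infty-1)/2}.
\end{align*}
Summing over $z$ proves \eqref{eq_mgfmax}.

Suppose that $\pm D_{i,j}\geqslant r+2$ for some $i\leqslant j$. Then $n-v_{i,j}\geqslant r_\pm$, because $N_{i,j}\leqslant n$ and $v_{i,j}\leqslant n$. So Lemma \ref{lem_comp} with $h_0=0$ provides $\zeta\in\cT$ with $\pm S(\zeta)\geqslant r$. By \eqref{eq_mgfmax} and Markov's inequality, this has probability at most $Ce^{-\lambda r+\lambda^2\chi^2n/2}=Ce^{-\kappa r^2/n}$. Adding the two signs, and using \eqref{eq_sym} for $i>j$, we get
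\[
\PP\big(\max_{i,j}|D_{i,j}|\geqslant r+2\big)\leqslant Ce^{-\kappa r^2/n},\qquad0<r\leqslant n .
\]

The function $F_{\sigma_n}-F_g$ is $1$-Lipschitz in each variable, so $n\|F_{\sigma_n}-F_g\|_\infty\leqslant\max|D_{i,j}|+1$. For $3/n<\varepsilon\leqslant1$ we take $r=n\varepsilon-3$, and \eqref{eq_dkw} follows from $r^2/n\geqslant n\varepsilon^2-6$. For the other values of $\varepsilon$ the bound is trivial once $C\geqslant e^{9\kappa}$.
\end{proof}

\section{Gaussian fluctuations}\label{sec_clt}

This section proves Theorem \ref{thm_clt} and Theorem \ref{thm_dkw}(ii). The main point is that a discrete version of $u(V_{\sigma_n}(x,y))-u(x)-u(y)$ is an exact martingale. It plays a role similar to that of the four point relation of Borodin and Gorin \cite{BG} for the stochastic six-vertex model. To prepare for Theorem \ref{thm_band} we treat two cases at once.
\begin{enumerate}[(A)]
\item Fixed $g$: here $g_n=g$, $s=0$, $b_n=n$, $I=[0,\infty)$, and $\theta\in(0,1]$ satisfies $g(\theta-)>0$.
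\item Band regime: here $g_n$, $s$, $b_n$ are as in Theorem \ref{thm_band}(ii), $I=\RR$, and $\theta>0$.
\end{enumerate}
In both cases $b_n\to\infty$, and we assume that $n$ is large. Let $\phi_n(x)=s+b_nx/n$. We freeze $g_n$ beyond $\phi_n(\theta)$: define $\tilde g_n$ on $[0,\infty)$ to equal $g_n$ on $[0,\phi_n(\theta))$ and $g_n(\phi_n(\theta)-)$ from $\phi_n(\theta)$ onwards. Put
\[
a_n(x)=\frac{g_n(s)}{\tilde g_n(\phi_n(x))}\quad\text{if }\phi_n(x)\geqslant0,\qquad a_n(x)=0\quad\text{otherwise}.
\]
In case (A) the function $a=a_n$ does not depend on $n$. In case (B), for $\phi_n(x)\geqslant0$,
\[
a_n(x)=\exp\Big(\int_0^{x\wedge\theta}\frac{\psi_n(\phi_n(z))}{\psi(s)}\,\mathrm dz\Big)\longrightarrow a(x):=e^{x\wedge\theta},
\]
and $\psi_n$ is bounded away from zero on $[0,s]$. So in both cases $a_n$ is non-decreasing, $a_n\to a$ pointwise, and there is a constant $c_0$ with
\begin{equation}\label{eq_dom}
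a_n(x)\leqslant c_0\min\{1,e^{x/c_0}\},\qquad x\in\RR .
\end{equation}
It follows that $u_n(x):=\int_{-\infty}^xa_n$ converges locally uniformly to $\hat u(x):=\int_{-\infty}^xa$, which is strictly increasing and unbounded on $I$. For $x,y\in I$ define $T(x,y)\in I$ and $\hat K(x,y)$ by
\begin{equation}\label{eq_TK}
\hat u(T(x,y))=\hat u(x)+\hat u(y),\qquad\hat K(x,y)=\int_{\inf I}^xa(z)\big(a(T(z,y))-a(z)\big)\,\mathrm dz .
\end{equation}

Define $\tilde N_{i,j}$ for all $i,j\geqslant0$ by \eqref{eq_rec}, with $\tilde g_n$ in place of $g$ and the same $\xi_i$. For fixed $j$ the two recursions agree until they reach $m_n=\lceil n\phi_n(\theta)\rceil$, so
\begin{equation}\label{eq_frozen}
\tilde N_{i,j}\wedge m_n=N_{i,j}\wedge m_n,\qquad0\leqslant i,j\leqslant n .
\end{equation}
Since $\tilde N_{i,j}\leqslant i+j$, each finite part of $\tilde N$ is part of the array $N$ of a $\PERM(g^*,n^*)$ permutation, where $n^*$ is large and $g^*(z)=\tilde g_n(zn^*/n)$ for $z<1$. Hence $\tilde N$ is non-decreasing and $1$-Lipschitz in each index, and it satisfies \eqref{eq_sym}.

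Let $x_m=(m-ns)/b_n$, so that $\phi_n(x_m)=m/n$. Put $T_n(x_i,x_j)=x_{\tilde N_{i,j}}$, extend $T_n$ by bilinear interpolation, and let
\[
\cW_n(x,y)=\sqrt{b_n}\,\big(u_n(x)+u_n(y)-u_n(T_n(x,y))\big).
\]

\begin{proposition}[Martingale limit]\label{prop_mart}
Uniformly on compact subsets of $I^2$, we have $T_n\to T$ in probability and $\cW_n\Rightarrow\cW$. Here $\cW$ is a continuous centered Gaussian field with covariance $\hat K(x\wedge x',y\wedge y')$.
\end{proposition}

\begin{proof}
Let $\alpha(m)=a_n(x_m)$, $A(m)=\sum_{l=0}^{m-1}\alpha(l)$ and
\[
M_{i,j}=A(i)+A(j)-A(\tilde N_{i,j}).
\]
By monotonicity $0\leqslant b_nu_n(x_m)-A(m)\leqslant c_0$, and $u_n$ is $c_0$-Lipschitz. So $\cW_n$ differs by $O(b_n^{-1/2})$, uniformly, from the bilinear interpolation $\bar M_n$ of $(x_i,x_j)\mapsto M_{i,j}/\sqrt{b_n}$. We have $M_{0,j}=0$ and
\[
M_{i,j}-M_{i-1,j}=\alpha(i-1)-\alpha(\tilde N_{i-1,j})\,\one\Big[\xi_i\leqslant\frac{\alpha(i-1)}{\alpha(\tilde N_{i-1,j})}\Big].
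\]
Thus $M_{\cdot,j}$ is a martingale for the filtration of the $\xi_i$, with increments bounded by $c_0$. For $j\leqslant j'$ the two events in the indicators are nested. The conditional covariance of the $i$-th increments of $M_{\cdot,j}$ and $M_{\cdot,j'}$ is therefore
\begin{equation}\label{eq_bracket}
\alpha(i-1)\big(\alpha(\tilde N_{i-1,j})-\alpha(i-1)\big).
\end{equation}

In particular $\EE M_{i,j}^2\leqslant c_0A(i)\leqslant c_0b_nu_n(x_i)$, so $\bar M_n$ is tight at each point. Azuma's inequality gives $\EE|M_{i,j}-M_{i',j}|^6=O(|i-i'|^3)$, and by \eqref{eq_sym} the same holds in the second index. Hence $\EE|\bar M_n(z)-\bar M_n(z')|^6=O(|z-z'|^3)$. By the Kolmogorov--Chentsov criterion, $\bar M_n$ and $\cW_n$ are tight on compact sets. It follows that $u_n(T_n)\to\hat u(T)$, and therefore $T_n\to T$, in probability and uniformly on compact sets.

Fix $x,y\in I$. Write $\underline z$ for the largest lattice point $x_m\leqslant z$, and let $x_i=\underline x$, $x_j=\underline y$. The sum of \eqref{eq_bracket} over the first $i$ steps, divided by $b_n$, equals
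\[
\int_{x_0}^{\underline x}a_n(\underline z)\big(a_n(T_n(\underline z,\underline y))-a_n(\underline z)\big)\,\mathrm dz .
\]
By monotonicity, $a_n(z_n)\to a(z)$ whenever $z_n\to z$ and $a$ is continuous at $z$. As $T(\cdot,y)$ is strictly increasing, the integrand converges in probability to the one in \eqref{eq_TK} for all but countably many $z\in I$. By \eqref{eq_dom} the integral converges in $L^1$ to $\hat K(x,y)$.

A linear combination of finitely many values $M_{i,j}/\sqrt{b_n}$ is the final value of a martingale with increments $O(b_n^{-1/2})$. We have just shown that its predictable variation converges in probability to the variance of the same linear combination of values of $\cW$. The martingale central limit theorem \cite[Corollary 3.1]{HH} now identifies the finite-dimensional limits.
\end{proof}

Let $E\subset I^2$ be compact with $\max_ET<\theta$, and define $\bar T_n$ by $u_n(\bar T_n(x,y))=u_n(x)+u_n(y)$, with $\bar T_n\geqslant x_0$. Then $\bar T_n\to T$ uniformly on $E$. For $x_0\leqslant x<\theta$ the function $u_n(x)$ is a constant multiple of $\int_0^{\phi_n(x)}1/g_n$. So for large $n$ we have $V_{g_n}(\phi_n(x),\phi_n(y))=\phi_n(\bar T_n(x,y))$ on $E$. The function $V_{\sigma_n}$ is bilinear on cells, so \eqref{eq_frozen} shows that $V_{\sigma_n}(\phi_n(x),\phi_n(y))=\phi_n(T_n(x,y))$ on $E$ with probability tending to one. On this event, throughout $E$,
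\begin{equation}\label{eq_delta}
\frac n{\sqrt{b_n}}(F_{\sigma_n}-F_{g_n})(\phi_n(x),\phi_n(y))=\sqrt{b_n}\,(\bar T_n-T_n),\qquad\cW_n=\sqrt{b_n}\int_{T_n}^{\bar T_n}a_n .
\end{equation}
If the restriction of $a$ to $I$ is continuous, then $a_n\to a$ locally uniformly on $I$. The average of $a_n$ between $T_n$ and $\bar T_n$ then tends to $a(T)$ in probability, uniformly on $E$. This proves the following.

\begin{corollary}[Convergence in the bulk]\label{cor_bulk}
If the restriction of $a$ to $I$ is continuous, then in $C(E)$
\[
\frac n{\sqrt{b_n}}(F_{\sigma_n}-F_{g_n})(\phi_n(x),\phi_n(y))\Longrightarrow\frac{\cW(x,y)}{a(T(x,y))}.
\]
\end{corollary}

\begin{proof}[Proof of Theorem \ref{thm_clt}]
(i) In case (A) we have $T=V_g$, $\hat K=K_g$ and $1/a(T)=g(V_g)$ on $\{V_g<\theta\}$. Let $\vartheta\in(0,1)$ and $E_\vartheta=\{V_g\leqslant\vartheta\}$. Corollary \ref{cor_bulk} with $\theta\in(\vartheta,1)$ gives $Z_n\Rightarrow G_g=g(V_g)\cW$ in $C(E_\vartheta)$. It remains to prove that
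\begin{equation}\label{eq_boundary}
\lim_{\vartheta\uparrow1}\limsup_{n\to\infty}\PP\Big(\sup_{V_g>\vartheta}|Z_n|>\varepsilon\Big)=0,\qquad\varepsilon>0 .
\end{equation}
Indeed, two sufficiently close points lie either both in $E_{(1+\vartheta)/2}$ or both in $\{V_g>\vartheta\}$. So \eqref{eq_boundary} gives tightness in $C([0,1]^2)$, and it also shows that every limit vanishes on $\{V_g=1\}$.

By \eqref{eq_cond}, $\PP(V_g(X,Y)>\vartheta\mid X=x)=g(\vartheta)/g(x)$ for $x\leqslant\vartheta$. Since $g(1-)=0$, dominated convergence gives
\[
\delta(\vartheta):=\mu_g(V_g>\vartheta)=1-\vartheta+\int_0^\vartheta\frac{g(\vartheta)}{g(x)}\,\mathrm dx\longrightarrow0,\qquad\vartheta\uparrow1 .
\]
Let $B$ be the set of cells contained in $\{V_g>\vartheta\}$. Let $\Delta^\pm$ be the variables of Lemma \ref{lem_max} for this set and the two comparison samples. Then $\EE\Delta^\pm\leqslant C\sqrt{n\delta(\vartheta)}$.

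Suppose that $v_{i,j}>\vartheta n$, and let $h_0$ be the least index with $v_{h_0,j}>\vartheta n$. Either $h_0=0$ and $D_{h_0,j}=0$, or $(h_0/n,j/n)$ is within horizontal distance $1/n$ of the curve $\{V_g=\vartheta\}$. The rectangles $(h,i]\times(j,n]$ with $h\geqslant h_0$ lie in $B$. Rounding a general point up to the lattice and applying Lemma \ref{lem_comp}, we obtain
\begin{equation}\label{eq_layer}
\sup_{V_g>\vartheta}|Z_n|\leqslant\sup_{V_g=\vartheta}|Z_n|+\frac{\Delta^++\Delta^-+5}{\sqrt n}.
\end{equation}
The first term on the right converges in law to $\sup_{V_g=\vartheta}|g(\vartheta)\cW|$. By \eqref{eq_K} and the symmetry of $K_g$, the function $g(\vartheta)^2K_g$ is $1$-Lipschitz in each variable on $E_\vartheta$, and it is at most $\delta(\vartheta)$ there. So on $E_\vartheta$ the Gaussian field $g(\vartheta)\cW$ has variance at most $\delta(\vartheta)$, and its increment between $z$ and $z'$ has variance at most $\|z-z'\|_1$. Dudley's bound gives
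\[
\EE\sup_{E_\vartheta}|g(\vartheta)\cW|\leqslant C\int_0^{2\sqrt{\delta(\vartheta)}}\sqrt{\log(C/r)}\,\mathrm dr\longrightarrow0,\qquad\vartheta\uparrow1 .
\]
Together with \eqref{eq_layer} this proves \eqref{eq_boundary}.

(ii) Let $g(z-)>g(z)$, where $z\in(0,1]$. Then $u(z)<\infty$, and we choose $x$ with $2u(x)=u(z)$. If $z<1$, take $\theta\in(z,1)$. By \eqref{eq_delta}, $Z_n(x,x)=\sqrt n\,(z-T_n(x,x))$ with probability tending to one. If $z=1$, take $\theta=1$. Then \eqref{eq_frozen} gives $Z_n(x,x)=\sqrt n\max\{1-T_n(x,x),0\}+O(n^{-1/2})$. In both cases $\cW_n(x,x)=\sqrt n\int_{T_n(x,x)}^za$, so
\[
Z_n(x,x)\Longrightarrow g(z-)\max\{\cW(x,x),0\}+g(z)\min\{\cW(x,x),0\}.
\]
The variance $\hat K(x,x)$ is positive because $g$ is strictly decreasing. The limit has median zero and is not symmetric about zero, so it is not Gaussian.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_dkw}(ii)]
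Since $1/(2\kappa')<\chi^2$, we can pick $x<1/\sqrt2$ with $\sqrt2\,x\chi^2>1/(2\kappa')$. Let $g$ equal $1$ on $[0,x)$ and $\chi$ on $[x,1)$. Then $V_g(x,x)=(1+\chi)x=\sqrt2\,x<1$ and $K_g(x,x)=x/\chi-x$. Hence
\begin{equation}\label{eq_extremal}
g(V_g(x,x))^2K_g(x,x)=\chi(1-\chi)x=\sqrt2\,x\chi^2>\frac1{2\kappa'}.
\end{equation}
Approximate this step function, at every point other than $x$, by strictly decreasing admissible $C^\infty$ functions. The convergence is locally uniform on $(x,1)$, and the corresponding $u$ and $w$ converge locally uniformly on $[0,1)$. So the left-hand side of \eqref{eq_extremal} exceeds $1/(2\kappa')$ for one of these smooth functions. For that function, Theorem \ref{thm_clt}(i) shows that $Z_n(x,x)$ converges to a centered normal variable $Z$ of variance greater than $1/(2\kappa')$. A bound $C'e^{-\kappa'n\varepsilon^2}$, applied with $\varepsilon=r/\sqrt n$, would give $\PP(|Z|>r)\leqslant C'e^{-\kappa'r^2}$ for all $r>0$. This is false for large $r$.
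\end{proof}

\section{Band structure of the random permutation}

We keep the notation of case (B) of Section \ref{sec_clt}.

\begin{proof}[Proof of Theorem \ref{thm_band}]
Given a compact set $E\subset\RR^2$, choose $\theta>0$ larger than the maximum of $\log(e^x+e^y)$ over $E$. As $a(x)=\hat u(x)=e^x$ for $x\leqslant\theta$, on $E$ we have
\[
T(x,y)=\log(e^x+e^y),\qquad a(T(x,y))=e^x+e^y,\qquad\hat K(x,y)=e^{x+y}.
\]
Thus $\cW$ has the law of $\mathcal B(e^x,e^y)$ on $E$, and (ii) is Corollary \ref{cor_bulk}.

For (i), fix $s\in(0,1)$ and let $\nu_n=b_n^{-1}\sum_i\delta_{(x_i,x_{\sigma_n(i)})}$. With probability tending to one, the $\nu_n$-mass of a rectangle in $E$ is minus the rectangular increment of $T_n$, up to $O(1/b_n)$. By Proposition \ref{prop_mart}, $\nu_n$ converges vaguely in probability to the measure with density
\[
-\partial_x\partial_y\log(e^x+e^y)=\frac{e^{x+y}}{(e^x+e^y)^2}.
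\]
In the coordinates $(x,\frac{x-y}2)$ this is the product of Lebesgue measure and the law of $L$. Let $f$ be continuous with compact support in $(0,1)\times\RR$. Then
\begin{align*}
J_n(s)&:=\frac{\gamma_n}n\sum_{i:\,s<i/n\leqslant s+1/\gamma_n}f\Big(\frac in,\gamma_n\frac{i-\sigma_n(i)}{2n}\Big)\\
&=\frac1{\psi(s)}\int_{0<x\leqslant\psi(s)}f\Big(\phi_n(x),\frac{x-y}{2\psi(s)}\Big)\,\mathrm d\nu_n\ \stackrel{\PP}{\longrightarrow}\ \EE f\Big(s,\frac L{\psi(s)}\Big).
\end{align*}
For large $n$ we have $|J_n|\leqslant2\|f\|_\infty$, and $\int_0^1J_n(s)\,\mathrm ds$ is the integral of $f$ against the empirical distribution in (i). By dominated convergence it tends to $\EE f(U,L/\psi(U))$ in $L^1$. The limit is a probability measure on $(0,1)\times\RR$, so weak convergence in probability follows.
\end{proof}

\section{Pattern densities}

It remains to prove Theorem \ref{thm_pattern}. Let $g$ be admissible and continuous, and fix $\tau\in S_k$ with $k\geqslant2$. Let $\mathbf z$ be a $(k-1)$-tuple of points of $(0,1)^2$ with distinct abscissas and distinct heights. The horizontal and vertical lines through these points cut the square into $k^2$ rectangles. The pattern that a further point forms with $\mathbf z$ depends only on the rectangle that contains it. For a bounded Borel function $Z$ on $[0,1]^2$, let $Z[\mathbf z]$ be the sum of the rectangular increments of $Z$ over those rectangles that give the pattern $\tau$. Then
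\[
\cL(Z)=\int Z[\mathbf z]\,\mu_g^{\otimes(k-1)}(\mathrm d\mathbf z)
\]
is a linear functional, and $|\cL(Z)|\leqslant4k^2\|Z\|_\infty$.

\begin{lemma}[Differentiating pattern densities]\label{lem_diff}
Let $\mu_n$ be probability measures on $[0,1]^2$ with continuous c.d.f.'s $F_n$ and atomless marginals. If $c_n\to\infty$ and $c_n(F_n-F_g)\to Z$ uniformly, then $c_n\big(t(\tau,\mu_n)-t(\tau,\mu_g)\big)\to k\,\cL(Z)$.
\end{lemma}

\begin{proof}
The pattern formed by $k$ points is a symmetric function of the points. Replacing $\mu_g$ by $\mu_n$ one factor at a time, we get
\[
t(\tau,\mu_n)-t(\tau,\mu_g)=\sum_{l=0}^{k-1}\int(F_n-F_g)[\mathbf z]\,\big(\mu_n^{\otimes l}\otimes\mu_g^{\otimes(k-1-l)}\big)(\mathrm d\mathbf z).
\]
After multiplication by $c_n$, the integrands converge uniformly to $Z[\mathbf z]$. This function is bounded and $\mu_g^{\otimes(k-1)}$-almost everywhere continuous, and $\mu_n\to\mu_g$ weakly. So each term tends to $\cL(Z)$.
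\end{proof}

By \eqref{eq_cond} and the symmetry of $V_g$, we have $\partial_2F_g(x,y)=1-g(V_g(x,y))/g(y)\in[0,1]$. This function is continuous on $[0,1]\times[0,1)$.

\begin{lemma}[Reparametrization]\label{lem_repar}
Let $\varphi\in C[0,1]$ with $\varphi(0)=\varphi(1)=0$. Then $\cL$ vanishes on the function $\varphi(y)\,\partial_2F_g(x,y)$, taken to be zero for $y=1$.
\end{lemma}

\begin{proof}
By uniform approximation we may assume that $\varphi$ is $C^1$ with compact support in $(0,1)$. For large $n$, the function $F_n(x,y)=F_g(x,y+\varphi(y)/n)$ is the c.d.f.\ of the image of $\mu_g$ under an increasing homeomorphism of the second coordinate. This image has the same pattern densities as $\mu_g$. Apply Lemma \ref{lem_diff} with $c_n=n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_pattern}]
If $k$ independent points with law $\mu_\sigma$ fall in distinct cells, they select a uniform $k$-subset of $[n]$. Hence $|t(\tau,\sigma)-t(\tau,\mu_\sigma)|\leqslant\binom k2/n$. Theorem \ref{thm_clt}(i), Skorokhod's representation and Lemma \ref{lem_diff} now give
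\[
\sqrt n\,\big(t(\tau,\sigma_n)-t(\tau,\mu_g)\big)\Longrightarrow k\,\cL(G_g),
\]
jointly in $\tau$. The limits are bounded linear functionals of $G_g$, so they are jointly Gaussian and centered.

Suppose that $\cL(G_g)=0$ almost surely. Let $\rho$ be the atomless probability measure with $\rho((y,1])=g(y)$. Let $H(y)$ be the probability that the point $(0,y)$ forms $\tau$ together with $k-1$ independent points of law $\mu_g$. The function $H$ is continuous. We first show that it is constant on the support of $\rho$.

Fix $y_0\in(0,1)$ and let $\varphi(y)=g(y\vee y_0)-g(y)g(y_0)$, which vanishes at $0$ and $1$. By \eqref{eq_K} and \eqref{eq_cov}, as $\varepsilon\downarrow0$ the functions $(x,y)\mapsto\varepsilon^{-1}\EE\big(G_g(x,y)G_g(\varepsilon,y_0)\big)$ converge boundedly and pointwise to
\[
\one[x>0]\,g(V_g(x,y))\,g(y_0)\Big(\frac1{g(y\wedge y_0)}-1\Big)=\one[x>0]\,\varphi(y)-\varphi(y)\,\partial_2F_g(x,y).
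\]
By Fubini's theorem $\cL$ vanishes on each of these functions, and hence on their limit. By Lemma \ref{lem_repar} it vanishes on $\one[x>0]\varphi(y)$. The increment of this last function over $[x_1,x_2]\times[y_1,y_2]$ is $\one[x_1=0](\varphi(y_2)-\varphi(y_1))$. Therefore
\[
0=\int_0^1H\,\mathrm d\varphi=\rho((y_0,1])\int_0^1H\,\mathrm d\rho-\int_{y_0}^1H\,\mathrm d\rho .
\]
As $y_0$ is arbitrary, $H$ is constant $\rho$-almost everywhere, and so on the support of $\rho$. This support contains $1$, because $g>0$ on $[0,1)$.

Choose disjoint intervals $J_1<\dots<J_k$ in $(0,1)$ of positive $\rho$-measure. By \eqref{eq_cond} and the continuity of $g$, we have $\mu_g([x_1,x_2]\times J_l)>0$ for every $l$ whenever $x_1<x_2$ are small enough. So the heights of $k-1$ independent points of law $\mu_g$, read from left to right, lie in any prescribed sequence of these intervals with positive probability.

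If $\tau(1)<k$, the sequence $J_{\tau(2)},\dots,J_{\tau(k)}$ shows that $H>0$ on $J_{\tau(1)}$, whereas $H(1)=0$. If $\tau(1)=k$ and $y\in J_1$, then every configuration counted in $H(y)$ is also counted in $H(1)$. Those with heights in $J_{\tau(2)+1},\dots,J_{\tau(k)+1}$ are counted only in $H(1)$, so $H(y)<H(1)$. In both cases $H$ is not constant on the support of $\rho$. This contradiction shows that $\cL(G_g)$ has positive variance.
\end{proof}

\end{document}
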